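\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcounter{subs}[section]
\renewcommand{\thesubs}{\thesection.\arabic{subs}}
\newcommand{\subs}{\par\refstepcounter{subs}\addvspace{\baselineskip}\noindent\textbf{\thesubs} }

\newcommand{\cB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\hf}{\tfrac12}
\newcommand{\YD}{Yetter--Drinfel'd }

\title{Root systems of rank 3 Nichols algebras:\\ Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which finite root systems of rank three belong to a Nichols
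algebra over an arbitrary Hopf algebra and an arbitrary field. Exactly 17 of
the 55 irreducible ones do, namely the restrictions of the root systems of
simple Lie algebras.
\end{abstract}

\section{Introduction}

Let $k$ be a field, $H$ a Hopf algebra over $k$ with bijective antipode, and
$M=(M_1,\dots,M_\theta)$ a tuple of finite dimensional simple \YD modules over
$H$. If the Nichols algebra $\cB(M)$ of their direct sum is finite dimensional,
then $M$ has a finite Weyl groupoid and a finite root system \cite{AHS,HS}.
Cuntz and Heckenberger classified the finite root systems of Weyl groupoids
\cite{CH2,CH3,CH}. There are infinitely many irreducible ones of rank two,
and 55 of rank three. We are concerned with the converse problem.

\medskip
\noindent\textsc{Question.} Which finite root systems are root systems of
Nichols algebras?
\medskip

For special $H$ the answer is contained in classifications of the Nichols
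algebras themselves. See \cite{H09} for diagonal braidings in characteristic
zero, \cite{HV2,HV} for non-abelian groups, and \cite{Li} for a twisted version
in rank two. The closest work on the general question is that of Cuntz and
Lentner \cite{CL}. They showed that restrictions of root systems of finite
dimensional Nichols algebras belong to Nichols algebras again, over larger Hopf
algebras. In this way they realized all finite root systems of rank greater
than three, but only some of rank three. Further Weyl groupoids were attached to
higher analogues of braidings in \cite{CO}. To our knowledge, no finite root
system has been shown not to belong to any Nichols algebra.

Here we settle the question in rank three, and hence in every rank greater than
two. The existence part of the answer is the construction of \cite{CL}. The new
part is that the remaining 38 root systems occur for no $H$ and no $k$. The
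answer resembles the classification of the generalized root systems of Dimitrov
and Fioresi by Cuntz and M\"uhlherr \cite{CM}. However, those systems come with
a Euclidean inner product, and the root system of a Nichols algebra does not.

Our approach resembles Heckenberger's method of subquotients \cite{H04}.
There a braiding is discarded by finding a few root vectors that generate a
smaller Nichols algebra with impossible properties. We discard root systems
using the Nichols algebras generated by pairs of root objects.
For general $H$ there is no matrix of structure constants to compute with. We
keep track only of whether two objects centralize each other, in the sense of
M\"uger \cite{Mu}. This relation passes to subquotients, and for neighbouring
roots it can be read off from the root system. It gives no information in
irreducible systems of rank two, where the question remains open.

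Section \ref{s-prelim} collects the facts on root systems and root objects that
we need. The classification is stated in Section \ref{s-main}. In Section
\ref{s-cond} we derive two necessary conditions, which hold in any rank. In
Section \ref{s-class} we construct 38 root systems violating these conditions
and 17 restrictions. From the computer-assisted classification in \cite{CH3} we
use only the number 55.

Our conventions on Nichols algebras are those of \cite{HS}.

\section{Root systems, root objects and subquotients}\label{s-prelim}

Let $\Lambda$ be a lattice and $\Delta=-\Delta$ a finite set of primitive
vectors spanning $\Lambda\ot\R$. The kernels of the elements of $\Delta$ cut
$\mathrm{Hom}(\Lambda,\R)$ into chambers. We call $\Delta$ a \emph{root system}
if every closed chamber is the cone generated by a basis of the dual lattice.
The dual basis then consists of roots and is called a \emph{base}. By \cite{C},
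root systems up to isomorphisms of lattices correspond bijectively to the finite
root systems of connected simply connected Cartan schemes up to equivalence. We
put $n(\Delta)=|\Delta|/2$.

For linearly independent $\alpha,\beta\in\Delta$, the \emph{residue}
$[\alpha,\beta]$ is the set of roots in the plane which they span. Its
\emph{size} is half its cardinality. The pair $(\alpha,\beta)$ is \emph{basic} if
$[\alpha,\beta]\subset\pm(\N_0\alpha+\N_0\beta)$. A basic pair is part of a base:
take a suitable chamber adjacent to a generic point of
$\ker\alpha\cap\ker\beta$. We call $\alpha$ and $\beta$ \emph{neighbours} if
$(\alpha,\beta)$ or $(\alpha,-\beta)$ is basic. In a residue of size two or three
any two independent roots are neighbours.

Let $J$ be a subset of a base. The \emph{restriction} of $\Delta$ defined by $J$
consists of the primitive vectors of $\Lambda/\Z J$ on the lines through the
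nonzero images of roots.

From now on, objects are finite dimensional \YD modules over $H$, and $c$ is
their braiding. We say that a tuple $M$ of simple objects \emph{has a finite root
system} if it admits all reflections $R_i$ and its Weyl groupoid is finite. This
is the case if $\dim\cB(M)<\infty$. We use the following known results. For
(N1)--(N3) see \cite{AHS,HS13} and \cite[Chapters 13 and 14]{HS}, and for (N4)
see \cite{CL}.

\begin{itemize}
\item[(N1)] If $M$ has a finite root system, then its real roots form a root
system $\Delta(M)\subset\Z^\theta$. Its bases are the images of the standard
basis $\alpha_1,\dots,\alpha_\theta$ under the morphisms of the Weyl groupoid
ending at $M$. One has $\Delta(R_i(M))=s_i(\Delta(M))$ and $R_i(M)_i=M_i^*$.

\item[(N2)] Let $s_{i_1}\cdots s_{i_l}$ be a reduced decomposition of the longest
morphism ending at $M$. Then the vectors
$\beta_m=s_{i_1}\cdots s_{i_{m-1}}(\alpha_{i_m})$ run once through the positive
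roots. There are simple subobjects $M_{\beta_m}\subset\cB(M)$ of degree
$\beta_m$, isomorphic to $R_{i_{m-1}}\cdots R_{i_1}(M)_{i_m}$, such that
\[
\cB(M)\cong\cB(M_{\beta_l})\ot\cdots\ot\cB(M_{\beta_1})
\]
as $\N_0^\theta$-graded \YD modules.

\item[(N3)] For objects $U,W$ put $W_j=(\ad U)^j(W)\subset\cB(U\oplus W)$. Then
$L=\bigoplus_jW_j$ is a graded \YD module over $\cB(U)\#H$. The action is the
adjoint action, and the coaction is induced by the comultiplication. The algebra
of right coinvariants with respect to $\cB(U)$ is $\cB(L)$, and
$\cB(U\oplus W)\cong\cB(L)\ot\cB(U)$ as graded \YD modules over $H$. For $j\ge1$
the component $\partial:W_j\to U\ot W_{j-1}$ of the comultiplication is
injective. Moreover, $W_1\cong(\id-c^2)(U\ot W)$.

\item[(N4)] Let $\dim\cB(M)<\infty$ and $J\subset\{1,\dots,\theta\}$, and put
$M_J=\bigoplus_{j\in J}M_j$. Then the modules $\ad\cB(M_J)(M_i)$, $i\notin J$,
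form a tuple of simple \YD modules over $\cB(M_J)\#H$. Its Nichols algebra is
finite dimensional, and its root system is the restriction of $\Delta(M)$ defined
by $\{\alpha_j\,|\,j\in J\}$.
\end{itemize}

The next lemma is a standard consequence. We include the proof because it is
important to have one object for each root, independent of the base.

\begin{lemma}\label{l-rootobj}
Assume that $M$ has a finite root system $\Delta$. There are simple objects
$M_\beta$, $\beta\in\Delta$, with $M_{-\beta}\cong M_\beta^*$ such that the
following hold for every basic pair $(\alpha,\beta)$.
\begin{enumerate}
\item If $\gamma\in\Delta\cap(\N_0\alpha+\N_0\beta)$, then $M_\gamma$ is
isomorphic to a subobject of $\cB(M_\alpha\oplus M_\beta)$.
\item Let $j\ge0$. Then $(\ad M_\alpha)^j(M_\beta)\cong M_{\beta+j\alpha}$ if
$\beta+j\alpha\in\Delta$, and $(\ad M_\alpha)^j(M_\beta)=0$ otherwise.
\end{enumerate}
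\end{lemma}

\begin{proof}
Let $\ch$ denote the Hilbert series in $t_1,\dots,t_\theta$ with coefficients in
the Grothendieck ring of objects. This ring is commutative. By (N2),
\begin{equation}\label{eq-ch}
\ch\cB(M)=\prod_{\beta>0}\ch\cB(M_\beta).
\end{equation}
The coefficient of $t^\beta$ on the right is $[M_\beta]$ plus terms which depend
only on the $M_\gamma$ of smaller height. By induction, the isomorphism class of
$M_\beta$ does not depend on the reduced decomposition. Put
$M_{-\beta}=M_\beta^*$.

Let $N=R_i(M)$, and choose a reduced decomposition with $i_1=i$. Then
$s_{i_2}\cdots s_{i_l}$ is the beginning of a reduced decomposition of the
longest morphism ending at $N$. Hence $N_{s_i(\beta)}\cong M_\beta$ for all
positive $\beta\ne\alpha_i$. Since $N_i=M_i^*$, and $X^{**}\cong X$ in a braided
category, the same holds for all $\beta\in\Delta$.

By (N1) we may therefore assume that $(\alpha,\beta)=(\alpha_1,\alpha_2)$. The
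part of $\cB(M)$ with degrees in $\N_0\alpha_1+\N_0\alpha_2$ is
$\cB(M_1\oplus M_2)$. This gives (1). Now compare (\ref{eq-ch}) with (N3) in the
degrees $\alpha_2+j\alpha_1$, and cancel the invertible series $\ch\cB(M_1)$. One
obtains
\[
\sum_{j\ge0}[(\ad M_1)^j(M_2)]\,t_1^j
=\sum_{j:\ \alpha_2+j\alpha_1\in\Delta}[M_{\alpha_2+j\alpha_1}]\,t_1^j .
\]
This implies (2), because the $M_\gamma$ are simple.
\end{proof}

For objects $X,Y$ write $X\perp Y$ if $c_{Y,X}c_{X,Y}=\id$. This relation is
symmetric.

\begin{lemma}\label{l-perp}
The class of objects $X$ with $X\perp Y$ is closed under direct sums, tensor
products, duals and subquotients. In particular, if $X\perp Y$ and $X'\perp Y$,
then $X''\perp Y$ for every finite dimensional subquotient $X''$ of
$\cB(X\oplus X')$.
\end{lemma}

\begin{proof}
The condition says that $c_{Y,X}=c_{X,Y}^{-1}$. Both sides are natural in $X$ and
compatible with tensor products in $X$. Hence their values at $X^*$ are also
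determined by their values at $X$, in the same way. The last claim follows since
$\cB(X\oplus X')$ is a quotient of the tensor algebra.
\end{proof}

\section{The main result}\label{s-main}

We first name the restrictions which will occur. Let $e_1,e_2,e_3$ be the
standard basis of $\Z^3$. The vectors \emph{of type} $abc$ are the signed
permutations of $(a,b,c)$.

For positive integers with $5\le n_1+n_2+n_3\le8$ consider the lattice
$\{m\in\Z^3\,|\,m_1+m_2+m_3\in3\Z\}$. Let $E(n_1,n_2,n_3)$ be the set of its
primitive vectors on the lines through
\begin{itemize}
\item the vectors $e_i-e_j$, $i\ne j$,
\item the vectors $m$ with $0\le m_i\le n_i$ and $m_1+m_2+m_3\in\{3,6\}$,
\item the vectors $(n_1,n_2,n_3)+e_i$, if $n_1+n_2+n_3=8$.
\end{itemize}
Let $E'$ be the set of primitive vectors of $\Z^3$ on the lines through the
$e_i-e_j$, through $(3,2,1)$ and $(2,3,1)$, and through the nonzero $m$ with
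$0\le m_1,m_2\le2$ and $0\le m_3\le1$. Let $F'$ consist of the vectors of types
$100$, $110$, $111$, and $F''$ of those of types $200$, $220$, $111$, each in the
lattice which it generates.

\begin{thm}\label{t-main}
Let $\Delta$ be an irreducible finite root system of rank three. The following
are equivalent.
\begin{enumerate}
\item There are a field $k$, a Hopf algebra $H$ over $k$ with bijective antipode,
and a triple $M$ of finite dimensional simple \YD modules over $H$ which has a
finite root system isomorphic to $\Delta$.
\item There is such a triple with $k=\mathbb{C}$, $\dim H<\infty$ and
$\dim\cB(M)<\infty$.
\item $\Delta$ is isomorphic to a restriction of the root system of a finite
dimensional simple complex Lie algebra.
\item $\Delta$ is isomorphic to one of the following 17 root systems.
\end{enumerate}
\begin{center}
\begin{tabular}{c|l|l}
$n(\Delta)$ & $\Delta$ & largest size of a residue\\ \hline
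$6$ & $A_3$ & $3$\\
$7$ & $E(3,1,1)$ & $3$\\
$8$ & $E(2,2,1)$ & $4$\\
$9$ & $B_3$, $C_3$ & $4$, $4$\\
$10$ & $E(2,2,2)$, $E(3,2,1)$ & $4$, $4$\\
$11$ & $E(4,2,1)$ & $4$\\
$13$ & $F'$, $F''$, $E(3,2,2)$, $E(3,3,1)$ & $4$, $4$, $5$, $6$\\
$16$ & $E(5,2,1)$ & $5$\\
$17$ & $E(4,3,1)$, $E(4,2,2)$ & $6$, $6$\\
$19$ & $E(3,3,2)$, $E'$ & $6$, $6$
\end{tabular}
\end{center}
\end{thm}

\begin{rem}
All finite root systems of rank at least four belong to Nichols algebras
\cite{CL}. Thus the 38 systems listed in Subsection \ref{ss-list} are the only
irreducible finite root systems of rank at least three which do not.
\end{rem}

\begin{cor}
Let $\theta\ge3$ and $\dim\cB(M)<\infty$, and assume that the Cartan matrix of
$M$ is indecomposable. Then $(\ad M_i)^5(M_j)=0$ for all $i\ne j$. If
$\theta=3$, then $M$ has at most 19 positive roots.
\end{cor}

\begin{proof}
Two joined vertices of the Dynkin diagram lie in a connected subdiagram with
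three vertices. So we may assume that $\theta=3$. If $(\ad M_i)^5(M_j)\ne0$, then
$[\alpha_i,\alpha_j]$ has size at least seven by Lemma \ref{l-rootobj}. This
contradicts the table, which also gives the last claim.
\end{proof}

\section{Conditions from subquotients}\label{s-cond}

Throughout this section we assume that
\begin{equation}\tag{B0}
\Delta=\Delta(M)\text{ for a tuple $M$ having a finite root system.}
\end{equation}

\subs
Let $(\alpha,\beta)$ be a basic pair. Crossing the wall $\ker\alpha$ replaces it
by the basic pair $(-\alpha,\beta+m\alpha)$ for some $m\ge0$. The residue has size
two if and only if $m=0$. By Lemma \ref{l-rootobj}(2) this is equivalent to
$(\ad M_\alpha)(M_\beta)=0$, and by (N3) to $M_\alpha\perp M_\beta$. Lemma
\ref{l-perp} allows us to replace $\beta$ by $-\beta$. Therefore
\begin{equation}\label{eq-neigh}
M_\alpha\perp M_\beta\iff[\alpha,\beta]\text{ has size two}
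\qquad\text{for neighbours }\alpha,\beta.
\end{equation}

Now let $\beta,\gamma$ be neighbours, and let $\delta$ be a root such that
$[\delta,\beta]$ and $[\delta,\gamma]$ have size two. We may assume that
$(\beta,\gamma)$ is basic. By (\ref{eq-neigh}), $M_\beta\perp M_\delta$ and
$M_\gamma\perp M_\delta$. For every $\varepsilon\in[\beta,\gamma]$, one of
$M_{\pm\varepsilon}$ is a subobject of $\cB(M_\beta\oplus M_\gamma)$. Hence
$M_\varepsilon\perp M_\delta$ by Lemma \ref{l-perp}. Applying (\ref{eq-neigh})
once more, we get the first condition.
\begin{equation}\tag{B1}
\parbox{0.85\textwidth}{If $\beta,\gamma$ are neighbours, $[\delta,\beta]$ and
$[\delta,\gamma]$ have size two, and $\varepsilon\in[\beta,\gamma]$ is a neighbour
of $\delta$, then $[\delta,\varepsilon]$ has size two.}
\end{equation}

\subs
Condition (B1) will exclude 37 of the 38 systems. For the last one we look at the
braiding of the coinvariants.

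\begin{lemma}\label{l-second}
Let $U,W,Z$ be objects, with $U$ simple. Put $W_j=(\ad U)^j(W)$ and
$Z_j=(\ad U)^j(Z)$. Assume that
\[
W_1\ne0,\qquad W_2=0,\qquad W\perp Z,\qquad W_1\perp Z_1 .
\]
Then $Z_2=0$.
\end{lemma}

\begin{proof}
By (N3), $L=W\oplus W_1$ and $L'=\bigoplus_jZ_j$ are graded \YD modules over
$H'=\cB(U)\#H$. Let $\tilde c$ be the braiding over $H'$. It is a sum
$\sum_{r\ge0}c_r$ with $c_0=c$ and
\[
c_r(W_i\ot Z_j)\subset Z_{j+r}\ot W_{i-r},\qquad
c_r(Z_j\ot W_i)\subset W_{i+r}\ot Z_{j-r}.
\]
In particular, $\tilde c^2=c^2=\id$ on $W\ot Z$. Since $\tilde c^2$ is
$H'$-linear, it is also the identity on
\[
P=\cB^2(U)\cdot(W\ot Z)\subset(W\ot Z_2)\oplus(W_1\ot Z_1).
\]
The component of $u\cdot(w\ot z)$ in $W\ot Z_2$ is
$u_{(-1)}\cdot w\ot(\ad u_{(0)})(z)$. As $c$ is bijective, $P$ projects onto
$W\ot Z_2$.

Let $v=v'+v''\in P$ with $v'\in W\ot Z_2$ and $v''\in W_1\ot Z_1$. Then
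\[
\tilde c(v)=y+c(v''),\qquad\text{where } y=c(v')+c_1(v'')\in Z_2\ot W .
\]
Because $W_2=0$ and $W_1\perp Z_1$, a second application of $\tilde c$ gives
\[
v'+v''=\tilde c^2(v)=c(y)+c_1(y)+v'' .
\]
Comparing components, we find $y=c^{-1}(v')$ and $c_1(y)=0$. As $v'$ is
arbitrary, $c_1$ vanishes on $Z_2\ot W$.

Let $\partial:Z_2\to U\ot Z_1$ be as in (N3). On $Z_2\ot W$ the naturality of $c$
gives
\[
c_1=(\mathrm{ad}\ot\id)(\id\ot c_{Z_1,W})(\partial\ot\id)
=(\varphi\ot\id)(\id\ot\partial)\,c_{Z_2,W},
\]
where $\varphi=\mathrm{ad}\circ c_{U,W}^{-1}:W\ot U\to W_1$ is surjective. Thus
$\varphi(W\ot U')=0$, where $U'$ is the smallest subspace of $U$ with
$\partial(Z_2)\subset U'\ot Z_1$. This subspace is a subobject, since it is the
image of the morphism $Z_2\ot Z_1^*\to U$ adjoint to $\partial$. If $Z_2\ne0$,
then $U'\ne0$ by the injectivity of $\partial$, and hence $U'=U$. This
contradicts $W_1\ne0$.
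\end{proof}

Take $U=M_\alpha$, $W=M_\beta$ and $Z=M_\gamma$. Together with Lemma
\ref{l-rootobj}(2) and (\ref{eq-neigh}), the lemma yields the second condition.
\begin{equation}\tag{B2}
\parbox{0.85\textwidth}{If $[\alpha,\beta]=\pm\{\alpha,\beta,\alpha+\beta\}$, the
pair $(\alpha,\gamma)$ is basic, and $\gamma+\alpha$, $\gamma+2\alpha$ are roots,
then $[\beta,\gamma]$ and $[\beta+\alpha,\gamma+\alpha]$ do not both have size
two.}
\end{equation}

\section{The classification}\label{s-class}

In rank three we regard a pair $\pm\alpha$ of roots as a line in the real
projective plane. Residues are then points of intersection, and the size is the
number of lines through the point. Two roots are neighbours if their lines are
consecutive at their common point. When we add or delete a root, we also add or
delete its negative.

\subs\label{ss-tools}
We use two ways of recognizing root systems. A \emph{triangle} is the cone
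generated by a basis $p,q,r$ of the dual lattice. The segment from $p$ to $q+r$ is
a \emph{median}, written $p\to q+r$. It cuts the triangle into two triangles. So a
set of lines is a root system if its chambers can be obtained from triangles by
successive cuts along medians. In lists of medians, $abc$ stands for the point
$(a,b,c)$.

Let $\Delta'$ be a finite symmetric set of primitive vectors, and let
$\delta\in\Delta'$. We call $\delta$ \emph{loose} if two kinds of residues
alternate along its line: residues of size two, and larger residues in which
$\delta$ is the sum of the two roots next to it.

\begin{lemma}\label{l-loose}
Let $\delta$ be loose in $\Delta'$, and assume that
$\Delta=\Delta'\setminus\{\pm\delta\}$ spans $\Lambda\ot\R$. Then $\Delta$ is a
root system if and only if $\Delta'$ is.
\end{lemma}

\begin{proof}
Only the chambers of $\Delta$ which meet $\ker\delta$ matter. Such a chamber $C$
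is cut in two by a segment of the line $\delta$. One end of the segment is a
residue $\pm\{\delta,\beta\}$. At the other end $\delta=\varepsilon-\varepsilon'$,
where $\varepsilon,\varepsilon'$ are positive on $C$ and define its walls at that
point. Choose the sign of $\beta$ to be positive on $C$.

If $C$ is a triangle, its base is $(\varepsilon,\varepsilon',\beta)$, and the
segment is a median. Conversely, suppose that both halves are triangles. Their
bases are $(\delta,\varepsilon',\beta)$ and $(-\delta,\varepsilon,\beta)$, so their
union is the triangle with base $(\varepsilon,\varepsilon',\beta)$.
\end{proof}

\subs\label{ss-cubic}
We begin with systems related to the cube. For $r=2,3$ the vectors of type $r11$
fall into four classes according to their signs, taken up to a common sign:
\[
(+,+,+),\qquad(+,+,-),\qquad(+,-,+),\qquad(-,+,+).
\]
Let $T^r_j$ be the union of the first $j$ classes. Define the following sets, each
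in the lattice which it generates.
\begin{center}
\begin{tabular}{c|l|c}
 & roots & $n$\\ \hline
$\Phi_j$, $1\le j\le4$ & types $200$, $110$, and $T^2_j$ & $9+3j$\\
$\Xi$ & $\Phi_4$ without the vectors $(\pm1,\pm1,\pm2)$ & $17$\\
$\Psi_j$, $j=3,4$ & types $200$, $220$, $111$, and $T^3_j$ & $13+3j$\\
$\Omega_j$, $j=3,4$ & types $100$, $110$, $111$, $210$, and $T^2_j$ & $25+3j$
\end{tabular}
\end{center}
We show that they are root systems. They contain the mirrors of the group of
signed permutations. We move any chamber of this group to the cone
$C=\{x\ge y\ge z\ge0\}$, and list the possible sets of roots which cut it. The
vectors of type $211$ which cut $C$ are, up to sign,
\[
\rho_1=x-y-2z,\qquad\rho_2=x-2y-z,\qquad\rho_3=x-2y+z .
\]
Here $\rho_1$ and $\rho_2$ lie in one class and $\rho_3$ in another.

For $\Phi_j$ and $\Xi$ the dual lattice is, up to a scalar, the lattice of vectors
whose coordinates have equal parity. The cone $C$ is the triangle with vertices
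$200$, $220$, $111$. If $C$ is cut at all, it is cut by one of the sets
\begin{center}
\begin{tabular}{l|l}
$\rho_1$ & $220\to311$\\
$\rho_1,\rho_2$ & $220\to311$, $311\to420$\\
$\rho_1,\rho_2,\rho_3$ & $220\to311$, $311\to420$, $111\to531$, $420\to531$\\
$\rho_3$ & $111\to420$\\
$\rho_2,\rho_3$ & $111\to420$, $420\to311$
\end{tabular}
\end{center}
and the second column gives the cuts as successive medians.

For $\Psi_j$ the dual lattice is, up to a scalar, the lattice of vectors with even
coordinate sum. The root $x-y-z$ cuts $C$ into the triangles with vertices
$200,110,211$ and $110,211,222$. Four vectors of type $311$ cut $C$. The vector
$x+y-3z$ gives the median $211\to332$ of the second triangle. The vectors
$x-y-3z$ and $x-3y-z$ lie in one class and give $110\to411$, $411\to310$. The
vector $x-3y+z$ gives $211\to521$, $310\to521$ if the previous two are present,
and $211\to310$ otherwise.

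For $\Omega_j$ the cone $C$ is the triangle with vertices $100$, $110$, $111$. It is
always cut by $x-y-z$, $x-2z$, $y-2z$ and $x-2y$. Start with the medians
\[
110\to211,\quad211\to221,\quad100\to321,\quad221\to321,\quad211\to421 .
\]
At most one class of type $211$ is absent. If $\rho_1,\rho_2$ are present,
continue with
\[
110\to421,\quad421\to311,\quad421\to210,\quad311\to521,\quad210\to521,
\]
and, if $\rho_3$ is present too, with $210\to531$, $321\to531$, $321\to432$,
$111\to432$. If only $\rho_3$ is present, continue instead with $321\to210$,
$210\to421$, $321\to432$, $111\to432$.

\subs\label{ss-hex}
Next come systems related to the hexagon. Let $\Lambda$ be generated by
$x_1,x_2,x_3,w$ with the relation $x_1+x_2+x_3=0$. We describe roots by their
lines in the affine plane $w=1$. For example, $x_1=\hf$ stands for $\pm(2x_1-w)$.

Let $\Gamma_{13}$ consist of $w$ and the lines $x_i=0,\pm1$ and $x_i=x_j$. Let
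$\Gamma(S)$ be obtained from it by adding all lines $x_i-x_j=\pm1$ and all lines
$x_i=s$ with $s\in S$. For a subset $J$ of the six lines $x_i=\pm\hf$ put
$\Gamma_J=\Gamma(\pm2)\cup J$. We claim that
\[
\Gamma_{13},\qquad\Gamma_J,\qquad\Gamma(\pm2,\pm3),\qquad\Gamma(2,-\hf)
\]
are root systems.

The lines $x_i=0$ and $x_i=x_j$ cut the affine plane into twelve sectors. They are
permuted by the group $D$ generated by the permutations of the $x_i$ and by
$x\mapsto-x$. On one sector use the coordinates $(u,v,w)$, where
\[
x_1=2u+v,\qquad x_2=-u,\qquad x_3=-u-v,\qquad u,v\ge0 .
\]
This sector is the triangle with vertices $001$, $100$, $010$. The lines of
$\Gamma_{13}$ cut it along $010\to101$, $101\to011$, $011\to102$. The lines
$x_i-x_j=\pm1$ then give $011\to103$, $103\to012$, $011\to111$, $100\to111$. The
remaining lines give the following medians.
\begin{center}
\begin{tabular}{l|l}
$u+v=2$ & $111\to021$, $111\to201$\\
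$u=2$ & $201\to211$, $010\to211$\\
$2u+v=2$ & $101\to122$, $021\to122$\\ \hline
$2u+v=\hf$ & $012\to104$\\
$u+v=\hf$ & $012\to114$, $102\to114$\\
$u=\hf$ & $102\to112$, $122\to112$, $122\to132$, $010\to132$\\ \hline
$2u+v=3$ & $111\to031$, $111\to302$\\
$u+v=3$ & $031\to121$, $211\to121$, $211\to301$\\
$u=3$ & $301\to311$, $010\to311$
\end{tabular}
\end{center}
The first block yields $\Gamma(\pm2)$. The three lines of the second block cut
disjoint sets of its triangles, so any of them may be added. This proves the claim
for all $\Gamma_J$. The first and third blocks yield $\Gamma(\pm2,\pm3)$.

For $\Gamma(2,-\hf)$ there are two kinds of sectors. One is cut by $u+v=2$, $u=2$
and $2u+v=\hf$, as in the table. The other is cut by $u+v=\hf$, as in the table,
and by $2u+v=2$ and $u=\hf$, along
\[
101\to122,\quad010\to122,\quad122\to021,\quad122\to112,\quad102\to112 .
\]

\subs\label{ss-loose}
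Further systems are obtained by adding or deleting loose roots. Put
\begin{gather*}
\Gamma_{12}=\Gamma_{13}\setminus\{x_1=x_2\},\qquad
\Gamma_{27}=\Gamma_{\{x_1=\pm1/2\}},\\
\Gamma_{26}=\Gamma_{27}\setminus\{x_2-x_3=1\},\qquad
\Gamma_{25}=\Gamma_{26}\setminus\{x_2-x_3=-1\},\\
\Phi_2^-=\Phi_2\setminus\{(1,1,-2)\},\qquad\Phi_2^+=\Phi_2\cup\{(1,-1,2)\}.
\end{gather*}
For a subset $K$ of $K_0=\{(1,\pm3,0),(3,\pm1,0)\}$ put $\Xi_K=\Xi\cup K$, and let
\[
\Xi^-=\Xi_{K_0}\setminus\{(0,0,2)\},\quad
\Xi^+=\Xi_{\{(1,\pm3,0)\}}\cup\{(0,3,1)\},\quad
\Xi^{++}=\Xi^+\cup\{(0,3,-1)\}.
\]
The residues along a root $\delta$ are found by reducing the other roots modulo
$\delta$ and sorting them by slope. The result is as follows.
\begin{center}
\begin{tabular}{l|l|l}
$\Delta'$ & $\delta$ & sizes along $\delta$, in cyclic order\\ \hline
$\Gamma_{13}$ & $x_1=x_2$ & $6,2,3,2,3,2$\\
$\Gamma_{27}$ & $x_2-x_3=1$ & $4,2,3,2,5,2,3,2,3,2,5,2,3,2$\\
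$\Gamma_{26}$ & $x_2-x_3=-1$ & $3,2,3,2,5,2,3,2,3,2,5,2,3,2$\\
$\Phi_2$ & $(1,1,-2)$ & $4,2,3,2,4,2,3,2$\\
$\Phi_2^+$ & $(1,-1,2)$ & $6,2,3,2,3,2,3,2$\\
$\Xi_K$ & $\delta\in K$ & $4+|K|,2,3,2,3,2,3,2,3,2$\\
$\Xi_{K_0}$ & $(0,0,2)$ & $4,2,3,2,3,2,4,2,3,2,3,2$\\
$\Xi^+$ & $(0,3,1)$ & $5,2,3,2,4,2,4,2,3,2$\\
$\Xi^{++}$ & $(0,3,-1)$ & $6,2,3,2,4,2,4,2,3,2$
\end{tabular}
\end{center}
For instance, for $\delta=(1,-3,0)$ the roots $(a,b,c)$ of $\Xi$ with $c\ne0$ have
slope $(3a+b)/c$. The values $0,\pm3,\pm7$ occur once and the values $\pm1,\pm5$
twice. The roots with $c=0$ form one further residue.

In each residue of size three above, $\delta$ is the sum of the other two roots,
with suitable signs. For the larger residues, the decompositions into the adjacent
roots are, up to symmetry,
\begin{align*}
x_1-x_2&=x_1+(-x_2),\\
x_2-x_3-w&=x_2+(-x_3-w)=(x_2-w)+(-x_3)=(x_2-x_3)+(-w),\\
(1,1,-2)&=(1,0,-1)+(0,1,-1)=(1,1,0)+(0,0,-2),\\
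(1,-1,2)&=(1,0,1)+(0,-1,1),\\
(1,-3,0)&=(1,-1,0)+(0,-2,0),\\
(0,0,2)&=(1,0,1)+(-1,0,1),\\
(0,3,1)&=(0,2,0)+(0,1,1)=(1,2,1)+(-1,1,0)=(1,1,0)+(-1,2,1).
\end{align*}
So $\delta$ is loose in every row. By Lemma \ref{l-loose}, all sets defined in this
subsection are root systems.

\subs\label{ss-list}
The group $D$ acts on the six lines $x_i=\pm\hf$ as on the sides of a hexagon. The
numbers of its orbits on subsets $J$ with $0,1,\dots,6$ elements are
$1,1,3,3,3,1,1$. The signed permutations preserving $\Xi$ act on $K_0$ as a
transitive Klein four-group. The numbers of orbits on subsets $K$ with
$0,1,\dots,4$ elements are $1,1,3,1,1$. Taking one subset from each orbit, we
obtain the following 38 irreducible root systems.
\begin{center}
\begin{tabular}{c|l||c|l}
$n$ & systems & $n$ & systems\\ \hline
12 & $\Gamma_{12}$, $\Phi_1$ & 22 & $\Psi_3$\\
14 & $\Phi_2^-$ & 25 & $\Psi_4$, $\Gamma_\emptyset$, $\Gamma(2,-\hf)$, $\Gamma_{25}$\\
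15 & $\Phi_2$ & 26 & one $\Gamma_J$, $\Gamma_{26}$\\
16 & $\Phi_2^+$ & 27, 28, 29 & three $\Gamma_J$ each\\
17 & $\Xi$ & 30 & one $\Gamma_J$\\
18 & $\Phi_3$, one $\Xi_K$ & 31 & one $\Gamma_J$, $\Gamma(\pm2,\pm3)$\\
19 & three $\Xi_K$ & 34 & $\Omega_3$\\
20 & one $\Xi_K$, $\Xi^-$, $\Xi^+$ & 37 & $\Omega_4$\\
21 & $\Phi_4$, $\Xi_{K_0}$, $\Xi^{++}$ & &
\end{tabular}
\end{center}
We check that they are pairwise non-isomorphic. It suffices to compare systems
with equal $n$.

The residues of $\Phi_4$ have size at most four, except for the four planes
$x\pm y\pm z=0$, which have size six. In $\Xi$ these planes have size five.
Together with the table in \ref{ss-loose}, this gives the following.
\begin{itemize}
\item For $n=12$, $18$ and $20$, the largest sizes of residues are, in the order
of the list, $5,4$ and $6,5$ and $7,8,6$.
\item For $n=21$, the numbers of residues of size at least six are $4,1,2$.
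\item For $n=19$, each system has exactly one residue of size six, in the plane
$z=0$. Attach to each root $\alpha$ of this residue the integer $m$ such that the
two roots next to $\alpha$ have sum $m\alpha$. The resulting cyclic sequences are
$(1,3,1,3,1,3)$, $(1,4,1,2,2,2)$ and $(1,2,3,1,2,3)$.
\end{itemize}

Now consider a system of $\Gamma$-type with $n\ge25$. An affine point lies on at
most one line of each of the six directions, and only the origin lies on six
lines. Hence there are exactly four residues of size at least six: the origin, and
the three points at infinity of the lines $x_i=0$. The only line through three of
them is $w$. So an isomorphism between two such systems preserves $\pm w$ and the
residue at the origin, which is of type $G_2$. Up to sign it is therefore an
element of $D$. No two systems of the list are related by $D$. Finally, $\Psi_4$
has six residues of size six, in the planes $x=\pm y$, $x=\pm z$, $y=\pm z$. So it
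is not isomorphic to a system of $\Gamma$-type.

\subs\label{ss-viol}
None of these 38 systems satisfies (B0).

In $\Phi_1$ take $\alpha=(-1,-1,0)$, $\beta=(1,1,2)$ and $\gamma=(2,0,0)$. Then
\[
[\alpha,\beta]=\pm\{\alpha,\beta,\alpha+\beta\},\qquad
[\alpha,\gamma]=\pm\{\alpha,\gamma,\gamma+\alpha,\gamma+2\alpha\}.
\]
The residue $[\beta,\gamma]$ lies in the plane $z=2y$, and
$[\beta+\alpha,\gamma+\alpha]$ lies in the plane $x=-y$. Both have size two. This
contradicts (B2).

The other 37 systems violate (B1). By symmetry we may assume that a nonempty $J$
contains the line $x_1=\hf$, and that a nonempty $K$ contains $(1,-3,0)$. In every
row of the next table, $[\delta,\beta]$ and $[\delta,\gamma]$ have size two,
$\beta$ and $\gamma$ are neighbours, and $\varepsilon\in[\beta,\gamma]$ is a
neighbour of $\delta$. The last two columns give the sizes of $[\beta,\gamma]$ and
$[\delta,\varepsilon]$.
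\begin{center}\footnotesize
\begin{tabular}{l|cccc|cc}
$\Delta$ & $\delta$ & $\beta$ & $\gamma$ & $\varepsilon$ & $[\beta,\gamma]$ & $[\delta,\varepsilon]$\\ \hline
$\Phi_2,\Phi_2^\pm,\Phi_3$ & $(1,1,2)$ & $(2,0,0)$ & $(2,1,-1)$ & $(0,1,-1)$ & 3 or 4 & 3\\
$\Phi_4$ & $(1,1,2)$ & $(1,2,-1)$ & $(1,-2,1)$ & $(2,0,0)$ & 3 & 3\\
$\Psi_3$ & $(1,1,3)$ & $(2,0,0)$ & $(3,1,-1)$ & $(0,2,-2)$ & 6 & 3\\
$\Psi_4$ & $(1,1,3)$ & $(1,3,-1)$ & $(1,-3,1)$ & $(2,0,0)$ & 3 & 3\\
$\Omega_3,\Omega_4$ & $(2,1,0)$ & $(1,-2,1)$ & $(1,-1,2)$ & $(0,1,1)$ & 3 & 3\\
$\Xi$ & $(2,1,-1)$ & $(1,-2,1)$ & $(1,-2,-1)$ & $(0,0,2)$ & 3 & 3\\
$\Xi_K$ $(K\ne\emptyset)$, $\Xi^-$ & $(1,-3,0)$ & $(1,0,1)$ & $(2,1,1)$ & $(0,1,-1)$ & 5 & 3\\
$\Xi^+,\Xi^{++}$ & $(0,3,1)$ & $(2,1,-1)$ & $(1,2,-1)$ & $(1,-1,0)$ & 3 or 4 & 4\\ \hline
$\Gamma_{12}$ & $x_1=1$ & $x_2=1$ & $x_2=x_3$ & $x_3=1$ & 3 & 3\\
$\Gamma_\emptyset$ & $x_1-x_2=1$ & $x_1=-2$ & $x_3=-2$ & $x_1=x_3$ & 3 & 3\\
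$\Gamma_J$ $(J\ne\emptyset)$, $\Gamma_{25},\Gamma_{26}$ & $x_1=\hf$ & $x_2=1$ & $x_2=2$ & $x_2=-2$ & $\ge6$ & 3\\
$\Gamma(2,-\hf)$ & $x_1=-\hf$ & $x_2=-1$ & $x_3-x_2=1$ & $x_3=0$ & 5 & 3\\
$\Gamma(\pm2,\pm3)$ & $x_1-x_2=1$ & $x_1=-3$ & $x_3=2$ & $x_3-x_2=1$ & 4 & 3
\end{tabular}
\end{center}
Each row is checked by listing the roots in four planes. For $\Omega_4$, which
consists of all primitive vectors of square length at most six, one finds
\begin{align*}
x-2y-5z=0&:\quad\delta,\ \beta,&
2x-4y-3z=0&:\quad\delta,\ \gamma,\\
3x+y-z=0&:\quad\beta,\ \gamma,\ \varepsilon,&
x-2y+2z=0&:\quad\delta,\ \varepsilon,\ (2,0,-1).
\end{align*}
In no row does $[\delta,\varepsilon]$ have size two. So (B1) fails.

\subs\label{ss-restr}
It remains to consider the 17 systems of Theorem \ref{t-main}(4). For $5\le n\le8$
realize $E_n$, with $E_5=D_5$, in the lattice of vectors of $\Z^n$ whose
coordinate sum is divisible by three. Up to sign the roots are the permutations of
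\[
(1,-1,0,\dots,0),\quad(1^3,0,\dots,0),\quad(1^6,0,\dots,0),\quad(2,1^7),
\]
as far as $n$ permits. A base consists of $e_1+e_2+e_3$ and the vectors
$e_{i+1}-e_i$. Divide the coordinates into consecutive blocks of lengths
$n_1,n_2,n_3$, and add the coordinates within each block. This is a restriction,
and it gives $E(n_1,n_2,n_3)$. The system $E'$ arises from $E_8$ with blocks of
lengths $3,2,2,1$ by also discarding the first block. The systems $F'$ and $F''$
are the restrictions of $F_4$ defined by a long and by a short simple root. Thus
all 17 systems are restrictions of root systems of simple Lie algebras, and they
are irreducible.

The numbers in the table of Theorem \ref{t-main} are read off from the
definitions. They distinguish the systems, apart from the following five pairs.
\begin{itemize}
\item $B_3$ and $C_3$ are not isomorphic.
\item $E(2,2,2)$ and $E(3,2,1)$ have three residues of size four each. These have
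a common root only in the first system.
\item In $F'$ and $F''$ the roots lying in no residue of size two are those on the
coordinate axes. They generate the lattice only for $F'$.
\item In $E(4,3,1)$ all residues of size six are of type $G_2$. In $E(4,2,2)$ the
residue $[(1,1,1),(1,-1,0)]$ has size six and contains the five roots
$(1,-1,0)+j(1,1,1)$, $-1\le j\le3$. So it is not of type $G_2$.
\item The same argument, with $-2\le j\le2$, separates $E'$ from $E(3,3,2)$.
\end{itemize}

\subs
We can now prove Theorem \ref{t-main}. By \ref{ss-restr}, (4) implies (3).

The root system of a simple Lie algebra with symmetrized Cartan matrix
$(d_ia_{ij})$ belongs to the diagonal braiding $q_{ij}=q^{d_ia_{ij}}$, where $q$ is
a primitive seventh root of unity. This braiding is realized over a finite abelian
group, and its Nichols algebra is the finite dimensional positive part of the
small quantum group. Hence (3) implies (2) by (N4). Clearly (2) implies (1).

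The 17 systems in (4) are pairwise non-isomorphic and satisfy (1). The 38 systems
of \ref{ss-list} are pairwise non-isomorphic and do not satisfy (1), by
\ref{ss-viol}. By \cite{CH3} and \cite{C} there are exactly 55 irreducible finite
root systems of rank three up to isomorphism. So the two lists together contain
all of them, and (1) implies (4). \qed

\end{document}
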